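\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}

\begin{document}

\title[Attractive self-avoiding walk without lace expansion]
{The self-avoiding walk with attractive interactions, without lace expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Ueltschi proved that a spread-out self-avoiding walk with small attractions is diffusive
above four dimensions. We give a short self-contained proof, in which an elementary
convolution inequality and a contraction estimate replace the lace expansion.
}

\vspace{1mm}
\noindent
{\footnotesize {\it Keywords:} Self-avoiding walks, self-attraction, mean-square displacement.

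\noindent
{\it 2020 Math.\ Subj.\ Class.:} 60K35, 60G50, 82B41.}
\end{quote}

\section{Introduction}

Since the work of Brydges and Spencer \cite{BS}, the diffusive behavior of self-avoiding
walks above four dimensions has been proved with the lace expansion. One derives the
expansion, bounds its diagrams to all orders, and analyzes the resulting recursion. The last
step can be done with generating functions \cite{HS,MS}, by induction \cite{vHHS,vHS}, or
with a fixed point theorem \cite{BR}. Ueltschi \cite{U} extended this program to a walk with
nearest-neighbor attractions, relying on \cite{vHS} for the last step. Hammond and Helmuth
\cite{HH} later obtained the critical two-point function of a related model with bounded
steps.

Simpler convergence proofs are now available \cite{BHK,Sla2}, but they concern the critical
two-point function and not walks of a given length. Duminil-Copin and Panis \cite{DP}, and
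Duminil-Copin, Markar, Panis and Slade \cite{DMPS}, avoid the expansion altogether. Their
results are bounds on generating functions, and \cite{DMPS} determines the exponent $\nu$ up
to a small error.

We prove here the theorem of \cite{U}, with its error term and its formula for the diffusion
constant, using neither laces, nor their diagrams, nor a convergence theorem. The model is as
follows. Let $D$ be a probability distribution on $\bbZ^d$ with $D(0)=0$, positive elsewhere,
and invariant under permutations and sign changes of the coordinates. We write $|x|$ for the
Euclidean norm and $D(1)$ for the value of $D$ at the unit vectors. We assume that
\begin{equation}
\Delta = \inf \bigl\{ D(y)/D(x) : |x-y|=1,\ x,y \neq 0 \bigr\} > 0 .
\end{equation}
Note that $\Delta<1$, as $D$ is summable. Let $U(0)=1$, $U(x)=-\kappa$ if $|x|=1$, and
$U(x)=0$ otherwise. A walk $w=(w_0,\dots,w_n)$, with $w_0=0$ and length $|w|=n$, has weight
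\begin{equation}
W(w) = \prod_{t=1}^n D(w_t-w_{t-1}) \prod_{0\le s<t\le n} \bigl( 1-U(w_s-w_t) \bigr).
\end{equation}
Only self-avoiding walks have nonzero weight, and sums over $w$ are restricted to them. Set
\[
C_n(x) = \sum_{|w|=n,\ w_n=x} W(w), \qquad c_n = \sum_x C_n(x), \qquad
R_n = \frac1{c_n} \sum_x |x|^2 C_n(x),
\]
and $\delta_0=\sum_x|x|^2D(x)$. Throughout, $\kappa\ge0$ satisfies the condition of \cite{U},
\begin{equation}
\label{kappa}
(1+\kappa)^{2d} \le 1 + \frac{\Delta^2}{2d\,(1+\kappa)^{2d-1}} .
\end{equation}
In particular $(1+\kappa)^{2d} \le 1+\frac1{2d}$, and $c_1 = 1+2d\kappa D(1) \in [1,2]$.

The first result is due to Ueltschi and holds in every dimension. We include its proof.

\begin{theorem}
\label{thmmu}
The limit $\mu=\lim_n c_n^{1/n}$ exists, $\frac12\le\mu\le c_1$, and $c_n\ge\mu^n$ for all $n$.
\end{theorem}

The main result is the following.

\begin{theorem}
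\label{thmdiff}
Let $d\ge5$ and $0<\varepsilon<\frac{d-4}2$. There is $\Delta_0=\Delta_0(d,\varepsilon)<1$
with the following property. If $\Delta\ge\Delta_0$, $\delta_0<\infty$, and \eqref{kappa}
holds, then there is $\delta>0$ such that
\begin{equation}
\label{increment}
|R_n-R_{n-1}-\delta| \le \delta\, n^{-\varepsilon} \qquad \text{for all } n\ge1 .
\end{equation}
Hence, if $\varepsilon<1$,
\[
\frac1{c_n} \sum_x |x|^2 C_n(x) = n\delta \bigl[ 1+O(n^{-\varepsilon}) \bigr],
\]
with implied constant $1/(1-\varepsilon)$. The constant $\delta$ is given by
\eqref{diffconst}.
\end{theorem}

This contains Theorem 2 of \cite{U}. There, $D(x)$ is proportional to $h(|x|/L)$ for
$x\neq0$. The function $h$ is positive, even, differentiable and decreasing on $(0,\infty)$,
with $\sup|h'/h|<\infty$ and $\int|\xi|^{d+1+3\varepsilon}h(\xi)\,{\rm d}\xi<\infty$ for some
$\varepsilon\in(0,1\wedge\frac{d-4}4)$. Comparison with this integral gives
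$\delta_0<\infty$, and the mean value theorem gives $\Delta\ge\exp(-L^{-1}\sup|h'/h|)$. So
Theorem \ref{thmdiff} applies for all $L\ge L_0(d,\varepsilon,h)$ and all $\kappa$ allowed by
\eqref{kappa}. It also requires fewer moments and allows a larger $\varepsilon$. We do not
address the local central limit theorem of \cite{vHS}.

Section \ref{secmu} shows that the past of a walk is repulsive on average, by the deformation
argument of \cite{U}. In Section \ref{secsup} we prove that $\|C_n\|_\infty/c_n$ decays
almost like $n^{-d/2}$. The reason is that $N$-fold convolution divides the maximum of a
spread-out distribution by almost $N^{d/2}$, whatever its shape, so that no moment bound and
no Gaussian approximation has to be propagated. The idea of treating pieces of the walk as
steps of a random walk is also central in \cite{DP,DMPS}. In Section \ref{secdiff} a single
inclusion-exclusion identity shows that the effect of the past on an $n$-step walk depends
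less and less on $n$. Theorem \ref{thmdiff} follows.

\section{The connective constant}
\label{secmu}

The letter $A$ always denotes a finite subset of $\bbZ^d\setminus\{0\}$. Let
\[
u_A(x) = \prod_{y\in A} \bigl( 1-U(x-y) \bigr), \qquad
C_n^A(x) = \sum_{|w|=n,\ w_n=x} W(w) \prod_{t=1}^n u_A(w_t).
\]
The past of an $m$-step walk $w$, seen from its endpoint, is the set
$A(w)=\{w_t-w_m : 0\le t<m\}$. It has $m$ elements. The concatenation of $w$ and $w'$ has
weight $W(w)W(w')\prod_{t\ge1}u_{A(w)}(w'_t)$, so
\begin{equation}
\label{split}
C_{m+n}(x) = \sum_{|w|=m} W(w)\, C_n^{A(w)}(x-w_m).
\end{equation}
Call $\phi:\bbZ^d\to(0,\infty)$ {\it smooth} if $\phi(y)\ge\Delta\phi(x)$ whenever $|x-y|=1$.

\begin{lemma}
\label{lemrep}
If $\phi$ is smooth, then $C_n^A*\phi \le C_n*\phi$ for all $A$ and $n$.
\end{lemma}

The proof is that of \cite[Section 2]{U}, except for the test function. We need it because the
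deformation may move the endpoint; the pointwise bound $C_n^A\le C_n$ can fail, even for $n=1$.

\begin{proof}
Translations and reflections preserve smoothness. It is therefore enough to show that the sum
of
\[
V(w) = W(w)\,\phi(w_n) \prod_{t=1}^n u_A(w_t)
\]
over $n$-step walks does not increase when a site $z\notin A\cup\{0\}$ is added to $A$. Among
the walks with $V(w)>0$, let $\Omega_0$ consist of those that visit $z$. Let $\Omega_1$
consist of those that avoid $z$ but visit a neighbor of $z$ at some time $t\ge1$. Adding $z$
sets $V$ to zero on $\Omega_0$, multiplies it by at most $(1+\kappa)^{2d}$ on $\Omega_1$, and
changes nothing else.

Given $w\in\Omega_1$, take the first such $t$ and move $w_t$ to $z$. This produces a walk
$\check w\in\Omega_0$, and each $\check w$ arises from at most $2d$ walks. Of the factors
$D(w_1-w_0),\dots,D(w_n-w_{n-1}),\phi(w_n)$, two are affected, and each is multiplied by at
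least $\Delta$. The sites of $w$ and of $A$ are all distinct and differ from $z$, so at most
$2d-1$ factors $1+\kappa$ are lost. By \eqref{kappa},
\[
\sum_{\Omega_0} V \ge \frac{\Delta^2}{2d\,(1+\kappa)^{2d-1}} \sum_{\Omega_1} V
\ge \bigl( (1+\kappa)^{2d}-1 \bigr) \sum_{\Omega_1} V .
\]
The loss on $\Omega_0$ is thus at least the gain on $\Omega_1$.
\end{proof}

Together with \eqref{split}, the lemma gives
\begin{equation}
\label{submult}
C_{m+n}*\phi \le C_m*C_n*\phi \qquad \text{for smooth } \phi .
\end{equation}
The choice $\phi=1$ yields $c_{m+n}\le c_mc_n$, so $c_n^{1/n}$ converges to its infimum. The
steps whose first nonzero coordinate is positive have total weight $\frac12$, and any walk made
of such steps is self-avoiding. Hence $c_n\ge2^{-n}$, and Theorem \ref{thmmu} is proved.

\section{The supremum norm}
\label{secsup}

Bobkov and Chistyakov \cite{BC} showed that every probability density $g$ on $\bbR^d$
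satisfies $\|g^{*N}\|_\infty\le(e/N)^{d/2}\|g\|_\infty$. We need only a weak lattice analogue.
We prove it by looking at a level set of $\hat g(\xi)=\sum_xg(x)e^{{\rm i}\xi\cdot x}$, in the
manner of Hal\'asz \cite{Hal}. Let $B=[-\pi,\pi]^d$.

\begin{lemma}
\label{lemconv}
Let $k\ge2$ be an integer and $N=2+\lceil4dk^2\log k\rceil$. If $g$ is a probability
distribution on $\bbZ^d$ with $|\hat g|\le\frac12$ on $B\setminus k^{-1}B$, then
$\|g^{*N}\|_\infty \le 3k^{-d}\|g\|_\infty$.
\end{lemma}

\begin{proof}
Normalize Lebesgue measure so that $|B|=1$, and let $\psi=|\hat g|^2$. By Parseval's identity,
$\int_B\psi\le\|g\|_\infty$. Since $\psi(\xi)=\sum_{x,y}g(x)g(y)\cos(\xi\cdot(x-y))$ and
$1-\cos k\theta\le k^2(1-\cos\theta)$, we have
\[
1-\psi(k\xi)\le k^2 \bigl( 1-\psi(\xi) \bigr).
\]
Let $S=\{\xi\in B:\psi(\xi)\ge1-\frac1{2k^2}\}$. Then $kS\subset B$ by hypothesis, and
$\psi\ge\frac12$ on $kS$. Hence $k^d|S|=|kS|\le2\|g\|_\infty$. On $B\setminus S$ we have
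$\psi^{N/2}\le e^{-(N-2)/(4k^2)}\psi\le k^{-d}\psi$. Therefore
\[
\|g^{*N}\|_\infty \le \int_B\psi^{N/2} \le |S|+k^{-d}\int_B\psi \le 3k^{-d}\|g\|_\infty .
\qedhere
\]
\end{proof}

From now on $d$ and $\varepsilon$ are as in Theorem \ref{thmdiff}, and $\delta_0<\infty$. Fix
$\alpha$ with $2+\varepsilon<\alpha<d/2$. Since $2\alpha<d$, we can fix $k$, and with it $N$,
such that
\begin{equation}
\label{choicek}
18\,(2N)^\alpha \le k^d .
\end{equation}
Let $\eta=\min(\alpha-2-\varepsilon,\frac1{2N})$. These numbers depend only on $d$ and
$\varepsilon$. So do the constants $K$, which may change from one occurrence to the next. The
small parameter is
\[
\beta=(1-\Delta)^d .
\]
We shall ask finitely many times that $\Delta$ be close to 1, in terms of $d$ and
$\varepsilon$ only. This defines $\Delta_0$, and $\Delta\ge\Delta_0$ is assumed in all the
statements below.

We first introduce a smooth majorant of $C_n$. Let $F(x)=2D(x)$ for $x\neq0$ and $F(0)=2D(1)$.
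Then $F$ is smooth and $\|F\|_1\le3$. For $y$ in a closed orthant containing $x$, we have
$|x+y|\ge|x|$ and $F(x+y)\ge\Delta^{|y_1|+\dots+|y_d|}F(x)$. Summing over these $y$ gives
\begin{equation}
\label{Fbound}
F(x)\le3\beta, \qquad |x|^2F(x)\le2\beta\delta_0 .
\end{equation}
For $n\ge1$ let $H_n=C_{n-1}*F$. The last step of a walk contributes at most
$(1+\kappa)^{2d}D\le F$ to $W$. So by Lemma \ref{lemrep}, for every $A$,
\begin{equation}
\label{major}
\sum_{|w|=n,\ w_n=x} W(w) \prod_{t=1}^{n-1} u_A(w_t) \le C_{n-1}^A*F(x) \le H_n(x).
\end{equation}
In particular $C_n\le H_n$, and \eqref{submult} gives $H_{m+n}\le C_m*H_n\le H_m*H_n$.

Next we check the hypothesis of Lemma \ref{lemconv}. For a unit vector $y$, smoothness gives
$\sum_x|F(x+y)-F(x)|\le6(1-\Delta)$. Hence $|1-e^{{\rm i}\xi_j}|\,|\hat F(\xi)|\le6(1-\Delta)$
for each $j$. If $\xi\in B\setminus k^{-1}B$, then $|1-e^{{\rm i}\xi_j}|\ge2/k$ for some $j$.
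Also $\|C_1-\frac12F\|_1=(1+2d\kappa)D(1)\le F(0)\le3\beta$. So for $\Delta$ close to 1,
\begin{equation}
\label{fourier}
|\hat C_1| \le 3\beta+\tfrac32k(1-\Delta) \le \tfrac12 \qquad \text{on } B\setminus k^{-1}B .
\end{equation}

\begin{proposition}
\label{propsup}
Let $q_n=\|H_n\|_\infty/c_{n-1}$. For all $n\ge1$,
\begin{itemize}
\item[(i)] $q_n \le 3\beta\,(N/n)^\alpha$;
\item[(ii)] $c_i\,c_{n-i} \le 2^\eta c_n$ for $0\le i\le n$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that both claims hold for all indices smaller than $n$.

(i) If $n\le N$, use $q_n\le\|F\|_\infty\le3\beta$. Otherwise write $n-1=Nm+r$ with $m\ge1$
and $0\le r<N$, so that $n\le2Nm$. The distribution $g=C_{m-1}*C_1/(c_{m-1}c_1)$ has
$\|g\|_\infty\le q_m$, since $C_1\le F$ and $c_1\ge1$. By \eqref{fourier}, Lemma \ref{lemconv}
applies to it. Repeated use of \eqref{submult} gives
\[
H_n \le (c_{m-1}c_1)^N\, g^{*N}*C_r*F ,
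\]
and $2N$ applications of (ii) give $(c_{m-1}c_1)^Nc_r\le2^{2N\eta}c_{n-1}\le2c_{n-1}$. Hence
\[
q_n \le 6\|g^{*N}\|_\infty \le 18k^{-d}q_m \le 18k^{-d}(2N)^\alpha\cdot3\beta\,(N/n)^\alpha ,
\]
and (i) follows from \eqref{choicek}.

(ii) This is the classical bubble estimate (cf.\ \cite[Section 1.5]{MS}), at fixed length. We
may assume $0<i<n$. Let $w$ and $w'$ be independent walks of lengths $i$ and $n-i$, with laws
$W/c_i$ and $W/c_{n-i}$. If they meet only at the origin, then the reversal of $w$ followed by
$w'$ is, after translation, an $n$-step walk of weight at least $W(w)W(w')$. Thus
\[
\frac{c_n}{c_ic_{n-i}} \ge 1-\sum_{s=1}^i\sum_{t=1}^{n-i}\bbP(w_s=w'_t).
\]
Split $w$ at time $s$. Lemma \ref{lemrep} with $\phi=1$, and then (ii) used twice, give
\[
\bbP(w_s=x) \le \frac{C_s(x)\,c_{i-s}}{c_i} \le q_s\,\frac{c_{s-1}c_1c_{i-s}}{c_i} \le 2q_s .
\]
The same holds for $w'$, so $\bbP(w_s=w'_t)\le2q_{\max(s,t)}$ by independence. The double sum
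is then at most $4\sum_{m<n}mq_m\le K\beta$, because $\alpha>2$. This is less than
$1-2^{-\eta}$ for $\Delta$ close to 1.
\end{proof}

We deduce rough bounds on second moments. Let
\[
a_n=c_n\mu^{-n}, \qquad \ell=(1-\Delta)^{-1}, \qquad v=\ell^2+R_1 .
\]
The function $\ell^2+|x|^2$ is smooth, since its logarithm is $\ell^{-1}$-Lipschitz and
$e^{-1/\ell}\ge\Delta$.

\begin{corollary}
\label{corbounds}
For all $n\ge1$ and all $x$, we have $1\le a_n\le2$, $\ \ell^2+R_n\le2vn^{1+\eta}$, and
\[
H_n(x)\le K\beta\mu^nn^{-\alpha}, \qquad |x|^2H_n(x)\le K\beta v\,\mu^nn^{1+\eta-\alpha}.
\]
\end{corollary}

\begin{proof}
By (ii), $c_n^r\le2^rc_{rn}$. Taking $r$-th roots and letting $r\to\infty$ gives $a_n\le2$.
Theorem \ref{thmmu} gives $a_n\ge1$ and $\mu\ge\frac12$, and the bound on $H_n$ follows from (i).

Take $\phi(x)=\ell^2+|x|^2$ in \eqref{submult} and evaluate at the origin. As the $C_i$ are
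even, $c_{i+j}(\ell^2+R_{i+j})\le c_ic_j(\ell^2+R_i+R_j)$. Hence
\[
\ell^2+R_{i+j} \le 2^\eta \bigl[ (\ell^2+R_i)+(\ell^2+R_j) \bigr].
\]
By induction on $r$, $\ell^2+R_n\le2^{r\eta}nv$ for $1\le n\le2^r$. This gives the bound on
$R_n$. Since $\delta_0\le c_1R_1\le2v$, it follows that
\[
\sum_x|x|^2H_n(x) = c_{n-1} \bigl( \|F\|_1R_{n-1}+2\delta_0 \bigr) \le Kv\,\mu^nn^{1+\eta}.
\]
The last claim follows from \eqref{Fbound} if $n=1$. For $n\ge2$ we split the walk in halves,
as in \cite[Section 4]{U}. With $i=\lfloor n/2\rfloor$ and $j=n-i$,
\[
|x|^2H_n(x) \le 2\sum_y \bigl( |y|^2+|x-y|^2 \bigr) H_i(y)H_j(x-y).
\]
In each of the two terms, bound the factor without weight by its supremum and sum the other.
\end{proof}

\section{The diffusive behavior}
\label{secdiff}

To treat $c_n$ and $R_n$ at once, we use moment generating functions truncated at second
order. We work with real polynomials in $X$ modulo $X^3$, with the norm
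$\|p_0+p_1X+p_2X^2\|=|p_0|+|p_1|+|p_2|$. This norm is submultiplicative. Fix an integer
$M\ge2$; no constant $K$ will depend on it. Let $\lambda=(vM^{1+\eta})^{-1/2}$ and
\[
E(x) = \exp(\lambda x_1X) = 1+\lambda x_1X+\tfrac12\lambda^2x_1^2X^2 ,
\]
where $x_1$ is the first coordinate of $x$. Then $E(x+y)=E(x)E(y)$ and
$\|E(x)\|\le2+\lambda^2|x|^2$. For $0\le n\le M$ define
\[
Z_n^A = \mu^{-n}\sum_xC_n^A(x)E(x), \qquad
Z_n = Z_n^\emptyset = a_n \Bigl( 1+\frac{\lambda^2R_n}{2d}X^2 \Bigr).
\]
The last equality uses the lattice symmetries. By Corollary \ref{corbounds},
$\lambda^2(\ell^2+R_n)\le2$. So $Z_n$ is invertible, with $\|Z_n^{-1}\|\le2$. Lemma
\ref{lemrep}, applied to $1$ and to $\ell^2+|x|^2$, gives $\|Z_n^A\|\le4a_n\le8$. Thus
\begin{equation}
\label{ratio}
\|Z_m^A/Z_n\| \le 16 \qquad \text{for all $A$ and all } 0\le m,n\le M .
\end{equation}

Insert the telescoping identity
\[
\prod_{t=1}^nu_A(w_t) = 1+\sum_{j=1}^n \bigl( u_A(w_j)-1 \bigr) \prod_{t=1}^{j-1}u_A(w_t)
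\]
in the definition of $Z_n^A$, and split the walk at time $j$ as in \eqref{split}. We obtain
\begin{equation}
\label{key}
\frac{Z_n^A}{Z_n} = 1+\sum_{j=1}^n\sum_{|w|=j} T_A(w)\,\frac{Z_{n-j}^{A(w)}}{Z_n},
\end{equation}
where, for $|w|=j$,
\[
T_A(w) = \mu^{-j}\,W(w)\,E(w_j) \bigl( u_A(w_j)-1 \bigr) \prod_{t=1}^{j-1}u_A(w_t).
\]
The function $|u_A-1|$ equals 1 on $A$, is at most $\frac1{2d}$ at the other sites adjacent to
$A$, and vanishes elsewhere. Its sum is therefore at most $2|A|$. By \eqref{major} and
Corollary \ref{corbounds}, for $j\le M$,
\begin{equation}
\label{Tbound}
\sum_{|w|=j}\|T_A(w)\| \le 2|A|\,\mu^{-j}\sup_x\,(2+\lambda^2|x|^2)H_j(x)
\le K\beta\,|A|\,j^{-\alpha}.
\end{equation}

Iterating \eqref{key} would produce the lace expansion in its inclusion-exclusion form
\cite{Sla1,MS}. We use it only once, to compare two values of $n$. This controls the ratios of
consecutive terms $Z_n$, which also drive the inductive method of \cite{vHHS,vHS}.

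\begin{lemma}
\label{lemcontr}
If $i\ge0$ and $2^i-1\le n,n'<M$, then
\[
\Bigl\| \frac{Z_{n+1}}{Z_n}-\frac{Z_{n'+1}}{Z_{n'}} \Bigr\| \le K\beta\,2^{i(1-\alpha)} .
\]
\end{lemma}

\begin{proof}
For $2^i\le M$ let
\[
\omega_i = \sup \Bigl\{ \frac1{|A|} \Bigl\| \frac{Z_n^A}{Z_n}-\frac{Z_{n'}^A}{Z_{n'}} \Bigr\|
\ :\ A\neq\emptyset,\ \ 2^i-1\le n,n'<M \Bigr\}.
\]
By \eqref{split}, $Z_{n+1}=\mu^{-1}\sum_{x\neq0}C_1(x)E(x)Z_n^{\{-x\}}$. Since
$\mu^{-1}\sum_xC_1(x)\|E(x)\|\le8$,
\begin{equation}
\label{onestep}
\Bigl\| \frac{Z_{n+1}}{Z_n}-\frac{Z_{n'+1}}{Z_{n'}} \Bigr\| \le 8\omega_i
\qquad \text{for } 2^i-1\le n,n'<M .
\end{equation}
So it suffices to bound $\omega_i$. Multiplying the difference in \eqref{onestep} by
$Z_n/Z_{n'+1}$ and using \eqref{ratio}, we get, in the same range,
\begin{equation}
\label{shift}
\Bigl\| \frac{Z_{n+1}}{Z_{n'+1}}-\frac{Z_n}{Z_{n'}} \Bigr\| \le K\omega_i .
\end{equation}

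Now let $2^{i+1}-1\le n,n'<M$ and $1\le j\le2^i$, so that $n-j,\,n'-j\ge2^i-1$. Adding
\eqref{shift} over the pairs $(n-r,n'-r)$, $1\le r\le j$, gives
$\|Z_n/Z_{n'}-Z_{n-j}/Z_{n'-j}\|\le Kj\omega_i$. After multiplication by $Z_{n'-j}/Z_n$, this
becomes
\[
\Bigl\| \frac{Z_{n'-j}}{Z_{n'}}-\frac{Z_{n-j}}{Z_n} \Bigr\| \le Kj\omega_i .
\]
For $|w|=j$, write
\[
\frac{Z_{n-j}^{A(w)}}{Z_n} = \frac{Z_{n-j}^{A(w)}}{Z_{n-j}}\cdot\frac{Z_{n-j}}{Z_n}.
\]
When $n$ is replaced by $n'$, the first factor changes by at most $j\omega_i$, because
$|A(w)|=j$, and the second by at most $Kj\omega_i$. Both are bounded by \eqref{ratio}, so the
product changes by at most $Kj\omega_i$.

Subtract the identities \eqref{key} for $n$ and $n'$. Use the bound just obtained for the
terms with $j\le2^i$, and \eqref{ratio} for the others. By \eqref{Tbound} and $\alpha>2$,
\[
\omega_{i+1} \le K\beta \Bigl( \omega_i\sum_{j\le2^i}j^{1-\alpha}+\sum_{j>2^i}j^{-\alpha} \Bigr)
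\le K_1\beta \bigl( \omega_i+2^{i(1-\alpha)} \bigr).
\]
Here $K_1=K_1(d,\varepsilon)$ is taken large enough that also $\omega_0\le K_1\beta$, which is
possible by \eqref{ratio}--\eqref{Tbound}. Let $\Delta$ be so close to 1 that
$2^\alpha K_1\beta\le1$. Then $\omega_i\le2^\alpha K_1\beta\,2^{i(1-\alpha)}$ for all $i$.
Indeed, this bound for $i$ implies $\omega_{i+1}\le2K_1\beta\,2^{i(1-\alpha)}$, which is the
bound for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdiff}]
Let $\rho_n=a_n/a_{n-1}$ and $\gamma_n=R_n-R_{n-1}$. For $1\le n\le M$,
\[
\frac{Z_n}{Z_{n-1}} = \rho_n \Bigl( 1+\frac{\lambda^2\gamma_n}{2d}X^2 \Bigr),
\qquad \rho_n\ge\tfrac12, \qquad \lambda^2|\gamma_n|\le2 .
\]
Apply Lemma \ref{lemcontr} with $M=2^{i+1}$ and compare coefficients. For
$2^i\le n,n'\le2^{i+1}$ we find
\[
|\rho_n-\rho_{n'}| \le K\beta\,2^{i(1-\alpha)}, \qquad
|\gamma_n-\gamma_{n'}| \le K\beta\lambda^{-2}2^{i(1-\alpha)} \le K\beta v\,2^{-i\varepsilon},
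\]
since $2+\eta-\alpha\le-\varepsilon$. These bounds are summable in $i$, so both sequences
converge. The limit of $\rho_n$ is 1, because $1\le a_n\le2$. Calling $\delta$ the limit of
$\gamma_n$, we have
\begin{equation}
\label{rates}
|a_n-a_{n-1}| \le K\beta\,n^{1-\alpha}, \qquad
|\gamma_n-\delta| \le K\beta v\,n^{-\varepsilon} \qquad (n\ge1).
\end{equation}
As $R_1\ge1$, we have $\beta v\le2(1-\Delta)^{d-2}R_1$. So
$|\gamma_n-\delta|\le\frac12R_1n^{-\varepsilon}$ for $\Delta$ close to 1. Since
$\gamma_1=R_1$, the case $n=1$ shows that $\delta\ge\frac12R_1$. This proves
\eqref{increment}, and the estimate for $R_n$ follows by summation.

It remains to identify $\delta$ with the constant of \cite{U}. The relations
\begin{equation}
\label{defPi}
C_n = D*C_{n-1}+\sum_{m=1}^n\Pi_m*C_{n-m} \qquad (n\ge1)
\end{equation}
determine recursively even functions $\Pi_m$ with $\sum_x(1+|x|^2)|\Pi_m(x)|<\infty$. We take
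this as their definition. The lace expansion coefficients of \cite{U} satisfy \eqref{defPi},
so they are the same functions. We show that
\begin{equation}
\label{diffconst}
\delta = \frac{\mu^{-1}\delta_0+\tau}{1+\sigma},
\end{equation}
where $\tau$ and $\sigma$ are the sums of the convergent series
\[
\tau = \sum_{m\ge1}\mu^{-m}\sum_x|x|^2\Pi_m(x), \qquad
\sigma = \sum_{m\ge2}(m-1)\,\mu^{-m}\sum_x\Pi_m(x).
\]

Let $f_m$ and $g_m$ be the total mass and the second moment of
$\mu^{-m}(\Pi_m+{\bf 1}_{m=1}D)$. Consider the formal power series $f=\sum_{m\ge1}f_mz^m$,
$g=\sum_{m\ge1}g_mz^m$, $a=\sum_{n\ge0}a_nz^n$ and $b=\sum_{n\ge0}a_nR_nz^n$. By \eqref{defPi},
$a=1+fa$ and $b=fb+ga$. With $Q=(1-z)a$, this gives
\begin{equation}
\label{series}
\frac{1-f}{1-z} = \frac1Q, \qquad
\frac{zf'}{1-z} = \frac{(1-z)\,za'}{Q^2}, \qquad
\frac g{1-z} = \frac{(1-z)\,b}{Q^2}.
\end{equation}
By \eqref{rates}, $\sum_{n\ge1}|a_n-a_{n-1}|<1$ for $\Delta$ close to 1. Expanding $1/Q$ in
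powers of $1-Q$, we see that its coefficients are absolutely summable. Their sum is
$1/a_\infty$, where $a_\infty=\lim_na_n$. By \eqref{rates} again, and since $R_n=O(n)$, the
coefficients of $(1-z)za'$ tend to $a_\infty$ and those of $(1-z)b$ tend to $a_\infty\delta$.

Division by $1-z$ forms partial sums. Take the $n$-th coefficients in \eqref{series} and let
$n\to\infty$. Dominated convergence on the right sides gives
\[
\sum_{m\ge1}f_m=1, \qquad \sum_{m\ge1}mf_m=\frac1{a_\infty}, \qquad
\sum_{m\ge1}g_m=\frac\delta{a_\infty}.
\]
Hence $1+\sigma=1/a_\infty$ and $\mu^{-1}\delta_0+\tau=\delta/a_\infty$, which proves
\eqref{diffconst}.
\end{proof}

\end{document}
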